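\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}

\title{A short proof of tightness of invariant distributions
under the Leaf Activity Priority discipline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Markovian service system in which several customer classes share
several server pools along a tree of activities. Arrival rates and pool sizes
are proportional to a large parameter $r$, and the load is strictly
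subcritical. Stolyar and Yudovina proved that, under their \emph{Leaf Activity
Priority} (LAP) policy, the system is stable for large $r$ and its invariant
distributions concentrate around an equilibrium point on every scale
$r^{1/2+\epsilon}$. Their argument combines fluid, hydrodynamic and local-fluid
limits.

We give an elementary proof that uses no scaling limits. One induction over the
activities produces a Lyapunov function, and its drift inequality yields
stability and tightness together. The same inequality gives tightness on the
scale $r^{1/2}$, which Stolyar had obtained by a further argument.
\end{abstract}

\section{Introduction}

A large service system with several kinds of customers and servers needs a rule
for deciding who serves whom. A good rule keeps queues short while using little
information about arrival and service rates. One way to judge a rule is to ask
how far from its intended operating point the system strays in steady state.

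Suppose that arrival rates and pool sizes are of order $r$, that the permitted
class--pool pairs form a tree, and that a fixed fraction of the capacity is
spare. One hopes for deviations of order $\sqrt r$, but a natural load balancing
rule can fail to achieve this \cite{SY13}. Stolyar and Yudovina \cite{SY12}
proposed the \emph{Leaf Activity Priority} (LAP) policy, and proved that it is
stable for large $r$, with stationary deviations $o(r^{1/2+\epsilon})$ for every
$\epsilon>0$. They first obtain stability and $o(r)$ deviations from fluid
limits, including limits with infinite initial queues. They then combine
hydrodynamic and local-fluid limits to show that the deviation contracts over a
time interval of fixed length, and iterate this about $\log r$ times with the
help of a strong approximation. Starting from that theorem, Stolyar \cite{St15a}
proved tightness on the scale $r^{1/2}$ and the interchange of limits. We know
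of no other proof for this model.

In this paper we derive the theorem of \cite{SY12}, and the $r^{1/2}$-scale
tightness as well, directly from the generator of the Markov chain. We go
through the activities in order of priority. At each one, the policy supplies a
linear function of the state with the following property: in every state,
either the function is bounded by quantities already under control, or it has
negative drift of order $r$, up to such quantities. An elementary lemma turns
this alternative into a new term of a Lyapunov function. The probabilistic
input consists of Dynkin's formula and the convergence theorem for countable
Markov chains.

Several ingredients have precedents. Induction on activity priorities is used
in \cite{SY12} to analyze the deterministic limit trajectories. Arapostathis
and Pang \cite{AP16} use leaf elimination to expose a triangular structure in
the drift of the limiting diffusion of a tree network. Generator estimates for
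a single Lyapunov function give tightness in the Halfin--Whitt regime for one
pool \cite{GS12}, for the preemptive $N$-system \cite{St15b}, and for some
special classes of tree networks \cite{HAP}. Our use of a smoothed distance and
a second derivative bound is in the spirit of \cite{St15b}. Leaf-to-root
arguments for static priorities also appear in dynamic matching
\cite{KAG,KQYY}, and inductions over test functions give moment bounds for
Jackson networks \cite{GCD}. What we add is the choice of test functions for
the nonpreemptive LAP system and the two scales at which they are smoothed. No
result of the papers just cited is used in the proof.

Section~\ref{sec:model} describes the model and the policy, and
Section~\ref{sec:main} states the theorem. Section~\ref{sec:drift} contains the
lemma on drifts. The induction and the proof of the theorem are in
Section~\ref{sec:proof}.

\section{Model}\label{sec:model}

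The model, the policy and the assumptions are those of
\cite[Section 2]{SY12}.

\subsection{The system and the static planning problem}

There are customer classes $1,\dots,I$ and server pools $1,\dots,J$. We use
$i,k$ for classes and $j,l$ for pools. In the $r$th system, class $i$ customers
arrive as a Poisson process of rate $\lambda_i r$, and pool $j$ has
$\lfloor\beta_j r\rfloor$ servers, where $\lambda_i,\beta_j>0$. A class $i$
service in pool $j$ takes an exponential time of rate $\mu_{ij}$, with
$\mu_{ij}=0$ meaning that it is impossible. Arrival processes and service times
are independent. Services are not interrupted, and waiting customers do not
leave. We always take $r\ge1$ large enough that every pool has a server.

The \emph{static planning problem} is to minimize $\rho$ over
$\lambda^\circ_{ij}\ge0$, indexed by the pairs with $\mu_{ij}>0$, subject to
\[
\sum_j\lambda^\circ_{ij}=\lambda_i\quad\forall i,\qquad
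\sum_i\lambda^\circ_{ij}/\mu_{ij}\le\rho\beta_j\quad\forall j .
\]

\begin{assumption}[Complete resource pooling]\label{as:crp}
The optimal solution is unique, and
$\CE=\{(ij):\lambda^\circ_{ij}>0\}$ is the edge set of a tree whose vertices
are all the classes and pools.
\end{assumption}

\begin{assumption}[Underload]\label{as:rho}
The optimal value satisfies $\rho<1$.
\end{assumption}

The elements of $\CE$ are called \emph{activities}. Service takes place only
along activities, and from now on all sums over pairs are restricted to $\CE$.

\subsection{The LAP policy}

The classes are ranked first. Delete leaves of the tree one at a time, and
number the classes in the order in which they disappear. Next, rank the
activities by dismantling a fresh copy of the tree. At each step let $i$ be the
remaining class with the smallest number.
\begin{itemize}
\item If $i$ is a leaf, delete it along with its edge. We call this edge a
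\emph{class-leaf} activity.
\item Otherwise delete a leaf pool adjacent to $i$, along with its edge. (The
ranking of the classes ensures that there is such a pool.) We call this edge a
\emph{pool-leaf} activity.
\end{itemize}
The choices left open may be made arbitrarily. We write $(ij)<(kl)$, and say
that $(ij)$ is earlier or has higher priority, if $(ij)$ is deleted before
$(kl)$. One pool survives, and we number it $J$. The construction shows that:
\begin{enumerate}
\item[(L1)] each class has exactly one class-leaf activity, which is the last
of its activities;
\item[(L2)] each pool $j\ne J$ has exactly one pool-leaf activity, which is the
last of its activities, and pool $J$ has none.
\end{enumerate}

\noindent\textbf{Routing.} A class $i$ arrival enters service through the
earliest activity $(ij)$ whose pool has an idle server. If there is none, it
joins queue $i$.

\smallskip
\noindent\textbf{Scheduling.} A pool $j$ server that becomes free takes a
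customer through the earliest activity $(ij)$ whose queue is nonempty. If there
is none, it idles.
\smallskip

Let $\Psi^r_{ij}$ be the number of class $i$ customers in service in pool $j$,
and $Q^r_i$ the length of queue $i$. Then $(\Psi^r_{ij},Q^r_i)$ is a Markov
chain. Its states are the nonnegative integer vectors that respect the pool
sizes and in which $Q^r_i>0$ only if every pool adjacent to $i$ is full.

The chain is irreducible. Service completions lead from any state to the empty
one. Conversely, when there are no queues, we can add a class $i$ customer to an
adjacent pool $j$ that is not full: let class $i$ customers arrive until one
enters $j$, and then let the other new arrivals depart. This builds any
occupancy vector, and further arrivals build the queues.

\subsection{The equilibrium point}

The equilibrium point has empty queues. Its occupancies are defined greedily,
in order of priority:
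\begin{equation}\label{eq:greedy}
\psi^*_{ij}=\min\Bigl\{\frac1{\mu_{ij}}
\Bigl(\lambda_i-\sum_{l:(il)<(ij)}\mu_{il}\psi^*_{il}\Bigr),\;
\beta_j-\sum_{k:(kj)<(ij)}\psi^*_{kj}\Bigr\}.
\end{equation}
The last assumption, which is \cite[Assumption 7]{SY12}, says that no activity
can be dispensed with.

\begin{assumption}\label{as:all}
Every nonnegative vector $(\psi_{ij})$ with
$\sum_j\mu_{ij}\psi_{ij}=\lambda_i$ for all $i$ and
$\sum_i\psi_{ij}\le\beta_j$ for all $j$ is strictly positive. In particular,
\begin{equation}\label{eq:eq}
\psi^*_{ij}>0,\qquad \sum_j\mu_{ij}\psi^*_{ij}=\lambda_i,\qquad
\sum_i\psi^*_{ij}=\beta_j\ \ (j\ne J),\qquad \sum_i\psi^*_{iJ}<\beta_J .
\end{equation}
\end{assumption}

\begin{remark}
As in \cite{SY12}, we have listed \eqref{eq:eq} within the assumption. For
completeness, here is why it follows from the first sentence. Define $\hat\psi$
by the recursion \eqref{eq:greedy}, but always taking the first term for
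class-leaf activities and the second for pool-leaf activities. By (L1) and
(L2), $\hat\psi$ satisfies the equalities in \eqref{eq:eq}. Put
$\psi^\circ_{ij}=\lambda^\circ_{ij}/\mu_{ij}>0$. By induction,
$\hat\psi\le\psi^\circ$ on class-leaf activities and $\hat\psi\ge\psi^\circ$ on
pool-leaf activities, so $\sum_i\hat\psi_{iJ}\le\rho\beta_J<\beta_J$. Thus the
flow and capacity constraints of Assumption~\ref{as:all} hold along the segment
from $\psi^\circ$ to $\hat\psi$. A first point of the segment with a zero
coordinate would contradict the assumption, so $\hat\psi>0$. Hence the term we
took in \eqref{eq:greedy} was always the smaller one, and $\hat\psi=\psi^*$.
\end{remark}

\subsection{Basic notation}

We write $x\wedge y=\min\{x,y\}$, $x^+=\max\{x,0\}$ and $x^-=(-x)^+$, and
$\|\cdot\|$ is the $L_1$-norm. The letter $C$ denotes a positive constant that
may change from one occurrence to the next, but depends neither on $r$ nor on
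the state. For $B\ge0$, the symbol $O(B)$ denotes a quantity whose absolute
value is at most $CB$.

\section{Main result}\label{sec:main}

\begin{theorem}\label{th:main}
Under Assumptions~\ref{as:crp}, \ref{as:rho} and \ref{as:all}, the following
hold for the LAP policy.
\begin{enumerate}
\item[(i)] The chain $(\Psi^r_{ij},Q^r_i)$ is positive recurrent for all
sufficiently large $r$.
\item[(ii)] For every $\epsilon>0$, the stationary distribution of
$r^{-1/2-\epsilon}(\Psi^r_{ij}-r\psi^*_{ij},Q^r_i)$ converges weakly to the
point mass at $0$ as $r\to\infty$.
\item[(iii)] There is a constant $C_0$ such that, in steady state and for all
sufficiently large $r$,
\[
\BE\Bigl[\sum_{(ij)}|\Psi^r_{ij}-r\psi^*_{ij}|+\sum_i(Q^r_i\wedge r)\Bigr]
\le C_0\sqrt r .
\]
In particular, the stationary distributions of
$r^{-1/2}(\Psi^r_{ij}-r\psi^*_{ij},Q^r_i)$ are tight as $r\to\infty$.
\end{enumerate}
\end{theorem}

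Parts (i) and (ii) are \cite[Theorem 10]{SY12}. The tightness in (iii) was
first proved in \cite{St15a}.

We now drop the superscript $r$ and regard all variables as functions of the
state. Let $\CA$ be the generator, so that $\CA V$ is the sum, over the
transitions out of a state, of the rate times the increment of $V$. The total
transition rate is at most $Cr$, and a transition changes each coordinate by at
most $1$. Put
\[
Y_{ij}=\Psi_{ij}-r\psi^*_{ij},\qquad X_i=Q_i+\sum_jY_{ij}.
\]
Thus $X_i$ is the centered number of class $i$ customers in the system. The
pool sizes and \eqref{eq:eq} give
\begin{equation}\label{eq:basic}
|Y_{ij}|\le Cr,\qquad
\CA X_i=\lambda_ir-\sum_j\mu_{ij}\Psi_{ij}=-\sum_j\mu_{ij}Y_{ij}.
\end{equation}

\section{Drift bounds}\label{sec:drift}

The following notion lets us add terms to a Lyapunov function without keeping
track of their weights.

\begin{definition}\label{def:db}
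A function $f$ of the state, given for each $r$, is \emph{drift-bounded} if
there is a constant $C$ and, for each $r$, a Lipschitz function $V\ge0$ of the
state such that
\[
\CA V\le-f+C\sqrt r\qquad\text{in every state.}
\]
\end{definition}

The function $f$ may take both signs. Constants are drift-bounded (take $V=0$).
So are sums and positive constant multiples of drift-bounded functions, and so
is any function lying below a drift-bounded one. Moreover, for Lipschitz
$V\ge0$,
\begin{equation}\label{eq:absorb}
\text{if $\CA V\le-f+G+C\sqrt r$ and $G$ is drift-bounded, then $f$ is
drift-bounded.}
\end{equation}
To see this, add to $V$ the function that Definition~\ref{def:db} provides for
$G$.

\begin{lemma}\label{lem:drift}
Let $H$ be a linear combination of the $Y_{ij}$ and $Q_i$ with coefficients
independent of $r$. Let $G\ge0$ be drift-bounded, and let $\delta>0$ be a
constant.
\begin{enumerate}
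\item[(i)] If $\CA H\le-\delta H+G$ in every state, then $H^+$ is
drift-bounded.
\item[(ii)] If in every state either $H\le G$ or $\CA H\le-\delta r+G$, then
$H^+\wedge r$ is drift-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s>0$ consider the one-sided Huber function
\[
\phi_s(x)=\begin{cases}
0,&x\le0,\\ x^2/(2s),&0\le x\le s,\\ x-s/2,&x\ge s.
\end{cases}
\]
It is nonnegative, and its derivative $(x^+\wedge s)/s$ lies in $[0,1]$ and is
Lipschitz with constant $1/s$. The jumps of $H$ are $O(1)$ and occur at rate at
most $Cr$. Hence $|\CA H|\le Cr$, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
\CA\phi_s(H)\le p\,\CA H+Cr/s,\qquad\text{where } p=(H^+\wedge s)/s .
\end{equation}

(i) Take $s=\sqrt r$. Since $pH\ge H^+-s$, we get
$\CA\phi_s(H)\le-\delta H^++G+C\sqrt r$. Now apply \eqref{eq:absorb}.

(ii) Take $s=r$, so that $pr=H^+\wedge r$. In a state with
$\CA H\le-\delta r+G$ we have $p\,\CA H\le-\delta pr+G$. In a state with
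$H\le G$ we have $pr\le G$, and so $p\,\CA H\le Cpr\le-\delta pr+(C+\delta)G$.
Thus $\CA\phi_r(H)\le-\delta(H^+\wedge r)+CG+C$ in every state, and
\eqref{eq:absorb} applies again.
\end{proof}

\begin{remark}
Part (ii) takes the place of the hydrodynamic analysis in \cite{SY12}. When a
queue empties or a pool fills, the drift of $H$ can be of order $r$ and point
the wrong way. Smoothing at scale $r$ gives this drift a weight of at most
$H^+/r$. In such states, therefore, we need only a bound on $H$ itself, and no
information about how often they are visited.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{Induction on the activities}

\begin{prop}\label{prop:ind}
All the functions $|Y_{ij}|$ and $Q_i\wedge r$ are drift-bounded.
\end{prop}

\begin{proof}
We show, by induction in order of priority, that $|Y_{ij}|$ is drift-bounded,
and that so is $Q_i\wedge r$ when $(ij)$ is a class-leaf activity. By (L1) this
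covers every queue. Fix $(ij)$. The induction hypothesis, which is empty for the
first activity, says that
\[
B=1+\sum_{(kl)<(ij)}|Y_{kl}|
\]
is drift-bounded.

\medskip
\noindent\emph{Case a: $(ij)$ is a pool-leaf activity.}
By (L2), $j\ne J$ and all other activities of pool $j$ are earlier. By
\eqref{eq:eq}, $\sum_kY_{kj}=\sum_k\Psi_{kj}-\beta_jr$. This is at most $0$,
and it exceeds $-1$ when the pool is full. Hence
\begin{equation}\label{eq:cap}
Y_{ij}\le B\ \text{ always},\qquad |Y_{ij}|\le B\ \text{ if pool $j$ is full}.
\end{equation}
Let
\[
H=-\sum_{l:(il)\le(ij)}Y_{il}=-Y_{ij}+O(B).
\]
If pool $j$ is full, then $H\le CB$. If it is not, then $Q_i=0$, so class $i$
customers enter service only upon arrival, and every class $i$ arrival uses an
activity $(il)\le(ij)$. Therefore, by \eqref{eq:eq} and \eqref{eq:cap},
\[
\CA H=-\lambda_ir+\sum_{l:(il)\le(ij)}\mu_{il}\Psi_{il}
=-\delta r+\sum_{l:(il)\le(ij)}\mu_{il}Y_{il}\le-\delta r+CB,
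\]
where $\delta=\sum_{l:(il)>(ij)}\mu_{il}\psi^*_{il}$. By (L1), class $i$ has an
activity later than $(ij)$, so $\delta>0$. Lemma~\ref{lem:drift}(ii) shows that
$H^+\wedge r$ is drift-bounded. Finally, $|Y_{ij}|\le H^++CB$ by
\eqref{eq:cap}, and $|Y_{ij}|\le Cr$. So $|Y_{ij}|\le C(H^+\wedge r)+CB$, which
is drift-bounded.

\medskip
\noindent\emph{Case b: $(ij)$ is a class-leaf activity.}
Write $\mu=\mu_{ij}$. By (L1), all other activities of class $i$ are earlier,
so \eqref{eq:basic} gives
\begin{equation}\label{eq:X}
X_i=Q_i+Y_{ij}+O(B),\qquad \CA X_i=-\mu Y_{ij}+O(B).
\end{equation}
Since $Q_i\ge0$, it follows that $\CA(-X_i)\le-\mu(-X_i)+CB$. By
Lemma~\ref{lem:drift}(i), $X_i^-$ is drift-bounded.

Choose $\theta\in(0,1)$ so that $\theta\mu\le\mu_{kj}$ for every activity
$(kj)$ of pool $j$, and let
\begin{equation}\label{eq:H}
S=\sum_{k:(kj)\le(ij)}Y_{kj}=Y_{ij}+O(B),\qquad
H=\theta X_i-S=\theta Q_i-(1-\theta)Y_{ij}+O(B).
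\end{equation}
If $Q_i=0$, then $H=-(1-\theta)X_i+O(B)\le X_i^-+CB$.

If $Q_i>0$, then pool $j$ is full, and each of its servers, upon finishing a
service, starts a new one in an activity $(kj)\le(ij)$. So $S$ increases by one
at each service completion in an activity $(kj)>(ij)$, and does not change
otherwise. Thus
\[
\CA S=\sum_{k:(kj)>(ij)}\mu_{kj}\Psi_{kj}
\ge\theta\mu\Bigl(\lfloor\beta_jr\rfloor-\sum_{k:(kj)\le(ij)}\Psi_{kj}\Bigr)
\ge\theta\mu\,(\gamma r-1-S),
\]
where $\gamma=\beta_j-\sum_{k:(kj)\le(ij)}\psi^*_{kj}$. We have $\gamma>0$ by
\eqref{eq:eq}: either $j=J$, or by (L2) pool $j$ has an activity later than
$(ij)$. In $\CA H=\theta\CA X_i-\CA S$ the terms containing $Y_{ij}$ now
cancel:
\[
\CA H\le-\theta\mu Y_{ij}-\theta\mu(\gamma r-Y_{ij})+CB
=-\theta\mu\gamma r+CB .
\]
Lemma~\ref{lem:drift}(ii), with $G=X_i^-+CB$, shows that $H^+\wedge r$ is
drift-bounded.

It remains to read off the conclusions. By \eqref{eq:H},
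$(1-\theta)Y_{ij}^-\le H^++CB$. Since also $Y_{ij}^-\le Cr$, we get
$Y_{ij}^-\le C(H^+\wedge r)+CB$, so $Y_{ij}^-$ is drift-bounded. The signed
function $Y_{ij}$ is drift-bounded too: apply \eqref{eq:absorb} and
\eqref{eq:X} to $V=X_i+r\sum_l\psi^*_{il}\ge0$, the number of class $i$
customers. Hence $|Y_{ij}|=Y_{ij}+2Y_{ij}^-$ is drift-bounded. Lastly,
\eqref{eq:H} gives $\theta Q_i\le H^++|Y_{ij}|+CB$, so
\[
Q_i\wedge r\le C\bigl((H^+\wedge r)+|Y_{ij}|+B\bigr)
\]
is drift-bounded as well.
\end{proof}

\subsection{Stability and tightness}

Let $f=\sum_{(ij)}|Y_{ij}|+\sum_i(Q_i\wedge r)$. By Proposition~\ref{prop:ind}
there are a constant $C_0$ and, for each $r$, a Lipschitz function $V\ge0$ with
$\CA V\le-f+C_0\sqrt r$. Denote by $Z(t)$ the state at time $t$, started from a
fixed state $z$. Dynkin's formula applies because the transition rates and the
increments of $V$ are bounded. Since $V\ge0$, it gives
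\begin{equation}\label{eq:dynkin}
\frac1t\int_0^t\BE f(Z(u))\,du\le C_0\sqrt r+\frac{V(z)}t,\qquad t>0.
\end{equation}

Suppose that $r>C_0\sqrt r+1$. Then the set $K=\{f\le C_0\sqrt r+1\}$ is
finite, because all queues in it are shorter than $r$. If the irreducible chain
$Z$ were not positive recurrent, we would have $\BP\{Z(u)\in K\}\to0$ as
$u\to\infty$. The lower limit of the left side of \eqref{eq:dynkin} would then
be at least $C_0\sqrt r+1$, a contradiction. This proves (i).

For fixed $r$ the function $f$ is bounded, so the left side of
\eqref{eq:dynkin} converges to the stationary mean of $f$. This is the bound in
(iii). Since $f\ge\|(Y_{ij},Q_i)\|\wedge r$, Markov's inequality gives, in
steady state,
\[
\BP\bigl\{\|(Y_{ij},Q_i)\|\ge a\sqrt r\bigr\}\le\frac{C_0}{a\wedge\sqrt r},
\qquad a>0.
\]
Taking $a$ large and fixed gives the tightness in (iii). Taking
$a=\eta r^\epsilon$, with $\eta>0$ arbitrary, gives (ii). \qed

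\end{document}
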